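\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\dist}{\operatorname{dist}}

\title[Local limits of conditioned GW trees]{Local limits of conditioned
Galton-Watson trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abraham and Delmas on the local limit
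of a critical or sub-critical Galton-Watson tree conditioned on its number of
nodes with out-degree in a given set. A single computation covers the infinite
spine case and the condensation case, for every set and every period. No ratio
limit theorem is needed: it is enough to know that the probability of the
conditioning event does not decay exponentially.
\end{abstract}

\maketitle

\section{Introduction}

A critical or sub-critical Galton-Watson (GW) tree is a.s.\ finite, and one may
ask what it looks like near its root when it is forced to be large. Kesten
\cite{kesten} answered this question for trees of large height: the limit is
the size-biased tree, which has a single infinite spine. Throughout the paper,
$\tau$ is a GW tree whose offspring distribution $p$ on $\N=\{0,1,\ldots\}$ has
mean $\mu(p)$ and satisfies:
\begin{equation}\label{eq:cond-p}
p(0)>0,\qquad p(0)+p(1)<1,\qquad \mu(p)\le 1.
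\end{equation}

\medskip
When a sub-critical tree is conditioned on its total size, the limit may instead
have a node with infinitely many children. This is the condensation phenomenon
of Jonsson and Stef\'ansson \cite{js} and Janson \cite{janson}. Abraham and
Delmas \cite{ad1,ad2} determined the limit in all cases when one conditions on
the number $L_\ca(\tau)$ of nodes whose out-degree lies in a set
$\ca\subset\N$. We fix such a set, with $p(\ca)=\sum_{k\in\ca}p(k)>0$, and
recall their result.

For $B\subset\N$ and $\theta>0$, set
$g_B(\theta)=\sum_{k\in B}p(k)\theta^k\in[0,+\infty]$, and write $g=g_\N$. Let
$I_\ca$ be the set of $\theta>0$ such that $g_\ca(\theta)<+\infty$ and
$g_{\ca^c}(\theta)\le\theta$. For $\theta\in I_\ca$, a probability distribution
is defined by:
\begin{equation}\label{eq:pA}
p_{\ca,\theta}(k)=\begin{cases}
c_\ca(\theta)\theta^kp(k)&\text{if }k\in\ca,\\
\theta^{k-1}p(k)&\text{if }k\in\ca^c,
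\end{cases}
\qquad\text{where}\quad
c_\ca(\theta)=\frac{\theta-g_{\ca^c}(\theta)}{\theta g_\ca(\theta)}.
\end{equation}
We have $1\in I_\ca$ and $p_{\ca,1}=p$.

\begin{defi}\label{defi:p*}
We call $\theta\in I_\ca$ admissible if one of the following holds:
\begin{itemize}
\item[-] \textbf{critical or generic case}: $\mu(p_{\ca,\theta})=1$;
\item[-] \textbf{non-generic case}: $\theta=\max I_\ca$ and
$\mu(p_{\ca,\theta})<1$.
\end{itemize}
We then set $p^*_\ca=p_{\ca,\theta}$.
\end{defi}

There is exactly one admissible parameter, see Lemma \ref{lem:exist} and Remark
\ref{rem:unique}. If $p$ is critical, it is $\theta=1$, and $p^*_\ca=p$.

\medskip
The limits are described by a random tree $\tau^*(p)$ with normal and special
nodes, which reproduce independently according to these rules:
\begin{itemize}
\item[i)] The tree starts from a special root.
\item[ii)] A normal node has $k$ children with probability $p(k)$, all normal.
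\item[iii)] For $k\ge1$, a special node has $k$ children with probability
$kp(k)$. One of them, chosen uniformly, is special, and the others are normal.
\item[iv)] With the remaining probability $1-\mu(p)$, a special node has
infinitely many children, all normal.
\end{itemize}
This is Kesten's tree if $\mu(p)=1$, and the condensation tree if $\mu(p)<1$.
The topology in the next statement is recalled in Section \ref{sec:discrete}.

\begin{theo}[Abraham and Delmas {\cite[Theorem 1.2]{ad2}}]\label{theo:main}
Assume \eqref{eq:cond-p} and $p(\ca)>0$. The set
$\cn=\{n\ge1;\ \P(L_\ca(\tau)=n)>0\}$ is infinite, and:
\begin{align}
\dist(\tau\mid L_\ca(\tau)=n)
&\xrightarrow[n\to+\infty,\ n\in\cn]{}\dist(\tau^*(p^*_\ca)),\label{eq:cv=}\\
\dist(\tau\mid L_\ca(\tau)\ge n)
&\xrightarrow[n\to+\infty]{}\dist(\tau^*(p^*_\ca)).\label{eq:cv>}
\end{align}
\end{theo}

The original proof is divided between \cite{ad1}, for the critical and generic
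cases, and \cite{ad2}, for the non-generic case. It codes the nodes counted by
$L_\ca$ by an auxiliary GW tree or forest, following Minami \cite{minami} and
Rizzolo \cite{rizzolo}, and applies the strong ratio limit property of random
walks. In \cite{ad2}, the cases $\ca=\N$, $0\in\ca$ and $0\notin\ca$ are
treated separately, and each of the last two needs its own extension of that
property. We know of no other proof in full generality. The lecture notes
\cite{ad3} are mainly based on the same two papers. Among later extensions,
\cite{abid} concerns generic distributions, and \cite{abod} assumes a second
moment, as well as regular variation in the condensation case.

\medskip
Our proof works with $\tau$ itself. Replacing $p$ by $p^*_\ca$ does not change
the conditioned tree, and after this change $\P(L_\ca(\tau)=n)$ does not decay
exponentially along $\cn$. On the other hand, it is exponentially unlikely for
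a large tree to have atypical proportions of out-degrees. These proportions
therefore remain typical under the conditioning. Finally, the probability of
containing a given finite tree is asymptotically a polynomial in these
proportions, and the same polynomial gives the distribution of the limit tree.
Apart from the a.s.\ finiteness of $\tau$, the only results we quote are the
enumeration of forests \eqref{eq:forest} and Hoeffding's inequality.

The closest earlier argument is Janson's proof for $\ca=\N$
\cite[Sections 14--16]{janson}, which also passes from a law of large numbers
for the out-degrees to the local limit through the cycle lemma. Our identity
\eqref{eq:exact} is a version, for prescribed out-degrees, of a formula in his
Section 15. Comparing an exponential concentration bound with a sub-exponential
probability is the idea of Neveu's proof \cite{neveu63} of the strong ratio
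limit property, which is reused in the appendix of \cite{ad2}. Laws of large
numbers for out-degrees under such conditionings appear in
\cite{kortchemski,thevenin}, for critical trees with further assumptions.
Studying GW trees through trees with prescribed out-degrees is a known device,
see \cite{bm}, and the invariance under \eqref{eq:pA} comes from
\cite{kennedy,ad1}. Our contribution is to show that these tools, together with
Fekete's argument for supermultiplicative sequences, are enough for every
$\ca$, and that for the events $\{\bs\subset\tau\}$ an infinite node needs no
separate treatment.

\medskip
Section \ref{sec:discrete} gives a convergence determining class of events, and
Section \ref{sec:GW} computes their probabilities for $\tau^*(p)$. Section
\ref{sec:profile} proves a general convergence criterion. Section
\ref{sec:generic} deals with the change from $p$ to $p^*_\ca$. In Section
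\ref{sec:main} we check the criterion and prove Theorem \ref{theo:main}.

\section{The set of discrete trees}\label{sec:discrete}

Let $\cu$ be the set of finite words on the positive integers, including the
empty word $\emptyset$. A tree is a set $\bt\subset\cu$ which contains
$\emptyset$ and the prefixes of its elements, and such that the children of each
$u\in\bt$, that is the words $ui\in\bt$, are those with $1\le i\le k_u(\bt)$
for some $k_u(\bt)\in\N\cup\{+\infty\}$. We call $k_u(\bt)$ the out-degree of
$u$. We write $\T_\infty$ for the set of trees, $\T_0$ for the set of finite
trees, $|\bt|=\Card\bt$, and
$L_\ca(\bt)=\Card\{u\in\bt;\ k_u(\bt)\in\ca\}$.

Let $\cu_h$ be the finite set of words with at most $h$ letters, all of them at
most $h$. As in \cite{ad2}, the distance between two trees $\bt$ and $\bt'$ is
$2^{-\sup\{h;\ \bt\cap\,\cu_h=\bt'\cap\,\cu_h\}}$. Every tree $\bt$ is within
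$2^{-h}$ of the tree $\bt\cap\cu_h$, so random trees $T_n$ converge in
distribution to $T$ if and only if the distribution of $T_n\cap\cu_h$ converges
to that of $T\cap\cu_h$ for every $h$.

\begin{lem}\label{lem:determining}
If $\P(\bs\subset T_n)\to\P(\bs\subset T)$ for every $\bs\in\T_0$, then $T_n$
converges in distribution to $T$.
\end{lem}

\begin{proof}
For a tree $\bs\subset\cu_h$, we have:
\[
\P(T_n\cap\cu_h=\bs)=\P(\bs\subset T_n)
-\sum_{\bs'\in\T_0,\ \bs\subsetneq\bs'\subset\,\cu_h}\P(T_n\cap\cu_h=\bs'),
\]
and likewise for $T$. The sum is finite, so the result follows by downward
induction on $|\bs|$.
\end{proof}

The \emph{profile} of $\bt\in\T_0$ is the sequence
$(L_{\{k\}}(\bt),k\in\N)$. It determines $|\bt|$, $L_\ca(\bt)$ and the
proportions:
\[
F_\bt(k)=\frac{\Card\{u\in\bt;\ k_u(\bt)\ge k\}}{|\bt|},\qquad k\in\N.
\]
The out-degrees of $\bt$ add up to $|\bt|-1$.

A forest is a finite sequence of finite trees. We use the following classical
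form of the cycle lemma, see \cite[Theorem 5.3.10]{stanley}. Consider a list of
$N\ge1$ non-negative integers with sum $N-\ell$, where $\ell\ge0$, and let $W$
be the number of its distinct rearrangements. The forests having this list of
out-degrees, up to order, consist of $\ell$ trees, and their number is:
\begin{equation}\label{eq:forest}
\frac{\ell}{N}\,W.
\end{equation}
(For $\ell=0$ there is no such forest.)

\section{GW trees}\label{sec:GW}

\subsection{Proportions of out-degrees}
Let $X,X_1,X_2,\ldots$ be independent with distribution $p$, and set
$\bar p(k)=\P(X\ge k)$. Under \eqref{eq:cond-p}, the tree $\tau$ is a.s.\
finite and:
\begin{equation}\label{eq:loi-tau}
\P(\tau=\bt)=\prod_{u\in\bt}p(k_u(\bt)),\qquad\bt\in\T_0.
\end{equation}
A tree $\bt$ with $N$ nodes is determined by its out-degrees listed in
lexicographic order, and \eqref{eq:loi-tau} is the probability that
$(X_1,\ldots,X_N)$ equals this list. Hence, for $k\in\N$ and $\varepsilon>0$:
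\begin{multline}\label{eq:hoeffding}
\P\bigl(|\tau|=N,\ |F_\tau(k)-\bar p(k)|>\varepsilon\bigr)\\
\le\P\Bigl(\Bigl|\frac1N\sum_{i=1}^N\ind_{\{X_i\ge k\}}-\bar p(k)\Bigr|
>\varepsilon\Bigr)\le2e^{-2N\varepsilon^2},
\end{multline}
where the last bound is Hoeffding's inequality \cite{hoeffding} for the
binomial distribution.

\subsection{The limit tree}
For $\bs\in\T_0$ and a sequence $F=(F(k),k\in\N)$, we set:
\begin{equation}\label{eq:Phi}
\Phi_\bs(F)=\sum_{x\in\bs}\Bigl(1-\sum_{j=1}^{k_x(\bs)}F(j)\Bigr)
\prod_{u\in\bs\setminus\{x\}}F(k_u(\bs)).
\end{equation}
This is a polynomial in finitely many of the $F(k)$.

\begin{lem}\label{lem:limit}
For every $\bs\in\T_0$, we have $\P(\bs\subset\tau^*(p))=\Phi_\bs(\bar p)$.
\end{lem}

\begin{proof}
Write $k_u=k_u(\bs)$. The event $\{\bs\subset\tau^*(p)\}$ says that every
$u\in\bs$ has at least $k_u$ children in $\tau^*(p)$. The special nodes form a
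path starting at the root, and we split the event according to the last node
$x$ of this path which belongs to $\bs$. For a given $x$, each node of $\bs$
contributes one factor.
\begin{itemize}
\item[-] A strict ancestor $u$ of $x$ needs $j\ge k_u$ children, with $j$
finite, and a prescribed one of them must be special. The factor is
$\sum_{j\ge k_u}jp(j)/j=\bar p(k_u)$.
\item[-] Any other node $u\ne x$ is normal, and the factor is again
$\bar p(k_u)$.
\item[-] The node $x$ needs either infinitely many children, or a special child
of rank larger than $k_x$. The factor is:
\[
1-\mu(p)+\sum_{j>k_x}(j-k_x)p(j)=1-\E[\min(X,k_x)]
=1-\sum_{j=1}^{k_x}\bar p(j).
\]
\end{itemize}
Summing the products over $x$ gives \eqref{eq:Phi}.
\end{proof}

\section{Conditioning on the profile}\label{sec:profile}

The same polynomial appears for a uniform tree with a given profile.

\begin{lem}\label{lem:uniform}
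Let $\bs,\bt\in\T_0$ with $m=|\bs|<N=|\bt|$, and let $T$ be uniform among the
trees with the same profile as $\bt$. Then:
\[
\bigl|\P(\bs\subset T)-\Phi_\bs(F_\bt)\bigr|\le\frac{2m^3}{N}.
\]
\end{lem}

\begin{proof}
Write $k_u=k_u(\bs)$, and let $(D_u,u\in\bs)$ be the out-degrees of $m$ nodes
of $\bt$ drawn uniformly without replacement. Fix integers $j_u\ge k_u$ for
$u\in\bs$, and set $\ell=\sum_{u\in\bs}(j_u-k_u)$. Let $W$ be the number of
distinct rearrangements of the list of out-degrees of $\bt$, and $W'$ the number
of those which begin with $(j_u,u\in\bs)$, taken in lexicographic order. Then
$W'/W=\P(D_u=j_u\ \forall u\in\bs)$.

By \eqref{eq:forest}, there are $W/N$ possible values of $T$. Those which
contain $\bs$ and have out-degree $j_u$ at each $u\in\bs$ are obtained by
attaching a tree at each of the $\ell$ nodes $ui$, with $u\in\bs$ and
$k_u<i\le j_u$. The attached trees form an arbitrary forest on the $N-m$
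remaining out-degrees, whose sum is $N-m-\ell$. By \eqref{eq:forest} again,
there are $\ell W'/(N-m)$ such forests. Thus:
\begin{equation}\label{eq:exact}
\P\bigl(\bs\subset T,\ k_u(T)=j_u\ \forall u\in\bs\bigr)
=\frac{N}{N-m}\,\ell\;\P(D_u=j_u\ \forall u\in\bs).
\end{equation}
Summing over all $j_u\ge k_u$, and writing $z_+=\max(z,0)$, we get:
\begin{equation}\label{eq:sum}
\Bigl(1-\frac mN\Bigr)\P(\bs\subset T)
=\sum_{x\in\bs}\E\Bigl[(D_x-k_x)_+
\prod_{u\in\bs\setminus\{x\}}\ind_{\{D_u\ge k_u\}}\Bigr].
\end{equation}

Fix $x$ and draw $D_x$ first. Each later node is uniform on $\bt$ minus fewer
than $m$ nodes. So, whatever the previous draws, the conditional probability of
$\{D_u\ge k_u\}$ is within $m/N$ of $F_\bt(k_u)$. It follows that:
\[
\Bigl|\P\bigl(D_u\ge k_u\ \forall u\in\bs\setminus\{x\}\bigm|D_x\bigr)
-\prod_{u\in\bs\setminus\{x\}}F_\bt(k_u)\Bigr|\le\frac{(m-1)m}{N}.
\]
Since the out-degrees of $\bt$ add up to $N-1$, we also have:
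\[
\E[(D_x-k_x)_+]=\E[D_x]-\E[\min(D_x,k_x)]
=1-\frac1N-\sum_{j=1}^{k_x}F_\bt(j),
\]
and this number lies in $[0,1]$. Hence each of the $m$ terms on the right of
\eqref{eq:sum} is within $m^2/N$ of the corresponding term of
$\Phi_\bs(F_\bt)$. The left side is within $m/N$ of $\P(\bs\subset T)$, and the
lemma follows.
\end{proof}

\begin{prop}\label{prop:criterion}
Assume \eqref{eq:cond-p}. Let $n$ range over an infinite subset of $\N$, and
let $E_n\subset\{|\tau|\ge n\}$ be events of positive probability which depend
only on the profile of $\tau$. If $\P(E_n)^{1/n}\to1$, then
$\dist(\tau\mid E_n)\to\dist(\tau^*(p))$.
\end{prop}

\begin{proof}
Let $\bs\in\T_0$. By \eqref{eq:loi-tau}, the tree $\tau$ is uniform given its
profile. So Lemma \ref{lem:uniform} gives, for $n>|\bs|$:
\[
\bigl|\P(\bs\subset\tau\mid E_n)-\E[\Phi_\bs(F_\tau)\mid E_n]\bigr|
\le\frac{2|\bs|^3}{n}.
\]
By \eqref{eq:hoeffding}, for every $k\in\N$ and $\varepsilon>0$:
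\[
\P\bigl(|F_\tau(k)-\bar p(k)|>\varepsilon\bigm|E_n\bigr)
\le\frac{2}{\P(E_n)}\sum_{N\ge n}e^{-2N\varepsilon^2}\longrightarrow0.
\]
As $\Phi_\bs(F_\tau)$ is a polynomial in finitely many of the variables
$F_\tau(k)\in[0,1]$, we deduce that
$\P(\bs\subset\tau\mid E_n)\to\Phi_\bs(\bar p)$. Lemmas \ref{lem:limit} and
\ref{lem:determining} conclude the proof.
\end{proof}

\begin{rem}
The mean out-degree of a large tree is always close to $1$, while the limiting
proportions have mean $\mu(p)$. The missing mass $1-\mu(p)$ is the probability
in rule iv). It is accounted for by the identity $\E[D_x]=1-1/N$, which is why
no estimate on large out-degrees is required.
\end{rem}

\section{Generic and non-generic distributions}\label{sec:generic}

The next lemma reduces both cases of Definition \ref{defi:p*} to offspring
distributions whose generating function satisfies:
\begin{equation}\label{eq:H}
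g(y)\ge y\quad\text{for all }y>1,
\end{equation}
the value $+\infty$ being allowed.

\begin{lem}\label{lem:tilt}
Let $\theta$ be admissible and $q=p_{\ca,\theta}$. Then $q$ satisfies
\eqref{eq:cond-p}, $q(\ca)>0$, and the generating function of $q$ satisfies
\eqref{eq:H}. Moreover, the set $\cn$ and the distributions
$\dist(\tau\mid L_\ca(\tau)=n)$, $n\in\cn$, are unchanged when $p$ is replaced
by $q$.
\end{lem}

\begin{proof}
Write $c=c_\ca(\theta)\ge0$. If $c=0$, then Jensen's inequality gives:
\[
p(\ca^c)=\sum_{k\in\N}\theta^{1-k}q(k)\ge\theta^{1-\mu(q)}\ge1,
\]
because either $\mu(q)=1$, or $\mu(q)<1$ and $\theta=\max I_\ca\ge1$. This
contradicts $p(\ca)>0$. So $c>0$ and $q$ has the same support as $p$, which
gives \eqref{eq:cond-p} and $q(\ca)>0$.

If $\mu(q)=1$, then \eqref{eq:H} for $q$ is Jensen's inequality. Otherwise
$\theta=\max I_\ca$. The generating function of $q$ at $y$ is
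$c\,g_\ca(\theta y)+\theta^{-1}g_{\ca^c}(\theta y)$. If this were less than $y$
for some $y>1$, then $\theta y$ would belong to $I_\ca$, which is impossible.

Finally, since $\sum_{u\in\bt}(k_u(\bt)-1)=-1$ for $\bt\in\T_0$, we have:
\begin{equation}\label{eq:tilt}
\prod_{u\in\bt}q(k_u(\bt))
=\theta^{-1}(\theta c)^{L_\ca(\bt)}\prod_{u\in\bt}p(k_u(\bt)).
\end{equation}
Both GW trees are a.s.\ finite, and the factor in front of the last product is
positive and depends only on $L_\ca(\bt)$. The last assertion follows from
\eqref{eq:loi-tau}.
\end{proof}

The following fact, already in \cite{ad2}, only serves to show that Definition
\ref{defi:p*} leaves no case out.

\begin{lem}\label{lem:exist}
An admissible parameter exists.
\end{lem}

\begin{proof}
Suppose that $\mu(p_{\ca,\theta})\ne1$ for all $\theta\in I_\ca$, so that
$\mu(p)<1$. Derivatives below are taken term by term, with values in
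$[0,+\infty]$. By \eqref{eq:cond-p} and monotone convergence, the set
$\{\theta\ge1;\ g'(\theta)\le1\}$ is a compact interval $[1,b]$. On this
interval $g(\theta)\le\theta$, so $\theta\in I_\ca$,
$\theta c_\ca(\theta)\ge1$, and:
\[
\mu(p_{\ca,\theta})=g_{\ca^c}'(\theta)+\theta c_\ca(\theta)g_\ca'(\theta)
\ge g'(\theta).
\]
The left side is continuous on $[1,b]$, starts below $1$ and never equals $1$.
Hence $g'(b)\le\mu(p_{\ca,b})<1$. If $g$ were finite at some point beyond $b$,
then $g'$ would be continuous at $b$, contradicting the definition of $b$. As
$g$ is finite on $I_\ca$, we get $b=\max I_\ca$, and $b$ is admissible.
\end{proof}

\section{Vertices with a given number of children}\label{sec:main}

It remains to check the hypothesis of Proposition \ref{prop:criterion}. Set
$a_n=\P(L_\ca(\tau)=n)$.

\begin{lem}\label{lem:subexp}
Assume \eqref{eq:cond-p}, \eqref{eq:H} and $p(\ca)>0$. Then $\cn$ is infinite
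and $a_n^{1/n}\to1$ along $\cn$.
\end{lem}

\begin{proof}
Let $z>1$ and $y=\E[z^{L_\ca(\tau)}]$. Since $p(\ca)>0$, we have $y>1$. If $y$
were finite, decomposing $\tau$ at its root would give
$y=z\,g_\ca(y)+g_{\ca^c}(y)>g(y)$, contrary to \eqref{eq:H}. So
$\sum_na_nz^n=+\infty$ for every $z>1$, that is:
\begin{equation}\label{eq:limsup}
\limsup_{n\to+\infty}a_n^{1/n}=1.
\end{equation}
In particular, $\cn$ is infinite.

We turn \eqref{eq:limsup} into a limit by Fekete's argument. Fix $d\ge2$ with
$p(d)>0$, and consider the trees whose root has $d$ children, of which the last
$d-2$ are leaves. The subtrees above the first two children are independent
copies of $\tau$. With $\kappa=p(d)p(0)^{d-2}\in(0,1]$ and
$\delta=\ind_\ca(d)+(d-2)\ind_\ca(0)$, this gives:
\begin{equation}\label{eq:super}
a_{n+m+\delta}\ge\kappa\,a_n\,a_m,\qquad n,m\in\N.
\end{equation}
Fix $m\in\cn$. Write each $n\in\cn$ as $n_0+j(m+\delta)$, where $n_0$ is the
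least element of $\cn$ congruent to $n$ modulo $m+\delta$. Iterating
\eqref{eq:super} yields
$a_n\ge a_{n_0}(\kappa a_m)^j\ge a_{n_0}(\kappa a_m)^{n/(m+\delta)}$. As $n_0$
takes finitely many values, all in $\cn$, we obtain:
\[
\liminf_{n\to+\infty,\ n\in\cn}a_n^{1/n}\ge(\kappa a_m)^{1/(m+\delta)}.
\]
By \eqref{eq:limsup}, we can choose $m$ so that the right side is arbitrarily
close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\theta$ be any admissible parameter and $q=p_{\ca,\theta}$. By Lemma
\ref{lem:tilt}, to prove \eqref{eq:cv=} we may take $\tau$ to have offspring
distribution $q$, and Lemma \ref{lem:subexp} then applies. The event
$E_n=\{L_\ca(\tau)=n\}$ depends only on the profile and implies $|\tau|\ge n$.
So Proposition \ref{prop:criterion} gives the convergence to $\tau^*(q)$ along
the infinite set $\cn$, which is \eqref{eq:cv=}.

Return to the offspring distribution $p$. Since $L_\ca(\tau)$ is a.s.\ finite,
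$\dist(\tau\mid L_\ca(\tau)\ge n)$ is an average of the distributions
$\dist(\tau\mid L_\ca(\tau)=k)$ over $k\in\cn$ with $k\ge n$. Thus
\eqref{eq:cv>} follows from \eqref{eq:cv=}.
\end{proof}

\begin{rem}\label{rem:unique}
The proof did not use the uniqueness of the admissible parameter, and in fact
implies it. The root of the limit tree has $k$ children with probability
$kq(k)$, so the limit in \eqref{eq:cv=} determines $q$. Then \eqref{eq:tilt}
determines $\theta^{-1}(\theta c)^n$ for all $n\in\cn$, and two such values
determine $\theta$.
\end{rem}

\end{document}
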